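\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trans}{trans}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Diagonal meridians, Conway spheres, and left-orderable Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

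\begin{document}
\maketitle

\begin{abstract}
Wang recently constructed real ideal points detecting Conway spheres, and used them to left-order all large Dehn fillings of three infinite families of knots. We give short proofs of the three main theorems of that paper, under fewer hypotheses. Once a meridian is diagonalized, the representations of the two tangles are glued by an explicit diagonal matrix. Following one eigenline around the knot then gives both the size of the longitude and its translation number.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K\subset S^3$ be a knot with exterior $M$, meridian $\mu$ and homological longitude $\lambda$, and let $M(r)$ be the Dehn filling of slope $r$. A \emph{Conway sphere} $C$ is a sphere which $K$ crosses at four points. It cuts $M$ along a four-holed sphere $C'$ into two tangle exteriors $T_1$ and $T_2$. We call $C$ \emph{essential} when $C'$ is an essential surface in $M$.

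\medskip

By Lidman-Moore-Zibrowius \cite{lmz}, a knot with an essential Conway sphere is not an $L$-space knot. The $L$-space conjecture \cite{bgw} therefore suggests that $\pi_1(M(r))$ is left-orderable for all $r\in\mathbb Q$. Wang \cite{wang} proved this for large $|r|$ in three infinite families. The method is that of Culler-Dunfield \cite{cd} and Gao \cite{gao}, applied to an arc of $SL_2(\R)$ representations which runs out to an ideal point detecting $C$. Ideal points of this kind were studied over $\C$ by Paoluzzi-Porti \cite{pp}, and Wang \cite{wang2} used real ideal points in a similar way for Seifert surfaces.

\medskip

The starting point is an \emph{admissible pair} of representations $\rho_i:\pi_1(T_i)\to SL_2(\R)$, each trivial on the meridian of one strand and parabolic on the other (Definition \ref{def:adm}). Our first result is Theorem 1 of \cite{wang} in its precise form, which is Theorem 4.10 and Corollary 4.11 there. We need only two of its four hypotheses, called (H1) and (H2) below, and we do not assume that $C$ is essential. The gluing variety $V$ and the larger pseudo-gluing variety $V'$ are defined in Section \ref{sec:conventions}.

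\begin{mainthm}\label{thm:a}
Let $(\rho_1,\rho_2)$ be an admissible pair satisfying \textup{(H1)} and \textup{(H2)}, with characters $\xi=(\chi_1,\chi_2)$.
\begin{enumerate}
\item The germ of $V'$ at $\xi$ is an ordinary real node, and exactly one of its branches lies in $V$. That branch is the germ of an irreducible curve $Z\subset V$ whose generic point is irreducible on $\pi_1(C')$ and extends to a character of $\pi_1(M)$.
\item The sphere $C$ is essential. It is detected by a real ideal point $x$ of a curve in $X(M)$, with limiting characters $\chi_1$ and $\chi_2$.
\item There is a real local coordinate $t$ at $x$ such that each small real $t\ne0$ gives the character of an irreducible $\rho_t:\pi_1(M)\to SL_2(\R)$ with $\tr\rho_t(\mu)=2\cosh t$.
\end{enumerate}
\end{mainthm}

Our second result computes the longitude along this arc. Each tangle contributes a number $\eta_i\in\frac12+\Z$, read off from $\rho_i$ alone (Definition \ref{def:eta}). We write $\tilde\rho_t$ for the lift of $\rho_t$ in which $\mu$ has translation number zero.

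\begin{mainthm}\label{thm:b}
In the setting of Theorem \ref{thm:a}, let $\kappa(t)$ be the eigenvalue of $\rho_t(\lambda)$ on the $e^t$-eigenline of $\rho_t(\mu)$. For small real $t\neq0$,
\[
|\kappa(t)|\asymp t^{-2},\qquad \trans\tilde\rho_t(\lambda)=\eta_1+\eta_2 .
\]
The two half-arcs thus give unbounded arcs in the sheet $H_{0,\eta_1+\eta_2}(M)$ of the holonomy extension locus, with vertical asymptotes on opposite sides and filling slopes tending to $+\infty$ and $-\infty$. If $\eta_1+\eta_2=0$, then $\pi_1(M(r))$ is left-orderable for all rational $r$ outside a bounded interval.
\end{mainthm}

Theorem 2 of \cite{wang} assumes \emph{positive parabolic normal form} and \emph{height cancellation}. These imply $\eta_1+\eta_2=0$ (Corollary \ref{cor:wang}), so Theorem \ref{thm:b} contains it. Our third result is Theorem 3 of \cite{wang}. The knots are described in Sections \ref{sec:tangles} and \ref{sec:families}.

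\begin{mainthm}\label{thm:c}
Let $K$ be an $(n,m)$ torus-torus, twist-torus or twist-twist knot, of the base or the flipped-pair class.
\begin{enumerate}
\item There are exactly $nm$, $m$ and $1$ admissible pairs of characters, respectively. Theorem \ref{thm:a} applies to all of them and yields distinct real ideal points.
\item On each of the resulting arcs $\tr\rho_t(\mu)>2$ and $|\tr\rho_t(\lambda)|\to\infty$. Each gives two unbounded arcs of the holonomy extension locus with vertical asymptotes on opposite sides.
\item Exactly $\min(n,m)$, $1$ and $1$ of these pairs of arcs, respectively, lie in $H_{0,0}(M)$. They are precisely the ones satisfying the hypotheses of \cite[Theorem 2]{wang}. Hence $\pi_1(M(r))$ is left-orderable for all rational $r$ outside a bounded interval.
\end{enumerate}
\end{mainthm}

Admissible pairs and the cutting of $\lambda$ into four pieces are Wang's ideas. So are the tangent space argument in Lemma \ref{lem:coords} and the node in Step 1 of Section \ref{sec:proofa}, which we give in shortened form. From there on the proofs differ.
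\begin{itemize}
\item In \cite{wang} the correct branch is found from sixth-order jets of the discriminant of the Fricke cubic. We observe instead that two numbers are determined by their sum and product. This also produces the gluing matrix.
\item The longitude is treated there by Nash arcs, integral models over Puiseux fields, commutator expansions, trace asymptotics and a quasimorphism estimate. With the gluing matrix in hand, we only need the limits of four eigenvectors.
\item For the examples we need no computation in the tangle groups, no longitude matrices, and no separate treatment of mirrors and flips.
\end{itemize}
No result of \cite{wang} is used in the proofs.

\subsection{Outline of the paper}

Section \ref{sec:background} lists the standard facts we use. Theorem \ref{thm:a} is proved in Section \ref{sec:ideal} and Theorem \ref{thm:b} in Section \ref{sec:trans}. Section \ref{sec:tangles} computes $\eta$ for Wang's tangles, and Section \ref{sec:families} deduces Theorem \ref{thm:c}.

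\section{Character varieties and translation numbers}\label{sec:background}

\subsection{Characters and ideal points}

Write $R(\Gamma)$ and $X(\Gamma)$ for the $SL_2(\C)$ representation and character varieties of a finitely generated group. Irreducible representations with equal characters are conjugate \cite[Proposition 1.5.2]{cs}. Over the irreducible characters, $R(\Gamma)\to X(\Gamma)$ is a holomorphic bundle with fiber $PGL_2(\C)$ \cite[Lemma 4]{pp}. The Zariski tangent space of $R(\Gamma)$ at $\rho$ lies in the space $Z^1$ of cocycles with values in $\mathfrak{sl}_2(\C)_{\Ad\rho}$ \cite{weil}. For irreducible $\rho$ the coboundaries have dimension $3$.

An \emph{ideal point} $x$ of a curve in $X(M)$ is a point of its smooth projective model at which some trace function has a pole. If $t$ is a local coordinate at $x$, a representation over $\C((t))$ with the character of the curve gives an action of $\pi_1(M)$ on the tree of lattice classes \cite{cs}. As usual, $x$ \emph{detects} $C$ if some surface dual to this action consists of parallel copies of $C'$. The \emph{limiting character} on a subgroup is the value at $x$ of its trace functions, when these are finite.

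\subsection{Lifts and the holonomy extension locus}

Let $\phi\in\R$ stand for the line in $\R^2$ at angle $\pi\phi$. Then $\widetilde G=\widetilde{PSL}_2(\R)$ is the group of lifts to $\R$ of the projective maps of $\R/\Z$ given by $SL_2(\R)$. The translation number $\trans g=\lim (g^k(\phi)-\phi)/k$ is continuous, is additive on commuting elements, and satisfies $|\trans[g,h]|\le1$; see \cite{ghys,cd}. If $g$ moves some point by an integer $N$, then $\trans g=N$.

A matrix $A$ with $\tr A\ge2$ has exactly one lift $\tilde A$ with a fixed point, namely the endpoint of the lift of the path $(1-s)I+sA$. This lift is continuous in $A$, is compatible with conjugation, and fixes every point over an eigenline. Wirtinger relations are conjugation relations. So a representation $\rho$ of a knot or tangle group with all meridian traces at least $2$ has a unique lift $\tilde\rho$ sending each meridian to its lift with a fixed point. This \emph{meridian-normalized} lift is continuous in $\rho$.

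The sheet $H_{i,j}(M)$ of the \emph{holonomy extension locus} \cite{gao} is the closure of the set of points $(\log|a_\mu|,\log|a_\lambda|)$. Here $a_\mu,a_\lambda$ are the eigenvalues on a common real eigenline, for a representation into $\widetilde G$ in which $\mu,\lambda$ have translation numbers $i,j$.

We use two facts about fillings. A knot exterior has at most three reducible fillings \cite[Theorem 1.2]{gl}. The group of a compact, connected, orientable, irreducible $3$-manifold is left-orderable if it has a nontrivial homomorphism to a left-orderable group \cite[Theorem 1.1]{brw}, such as $\widetilde G\subset\mathrm{Homeo}_+(\R)$.

\section{Real ideal points from admissible pairs}\label{sec:ideal}

\subsection{Conventions and hypotheses}\label{sec:conventions}

Orient $K$, and number the punctures of $C$ modulo $4$ in the order in which $K$ meets them. The strand from $j$ to $j+1$ lies in the first tangle for odd $j$ and in the second for even $j$. Choose meridians $m_1,\dots,m_4\in\pi_1(C')$, oriented by $K$, with
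\begin{equation}\label{eq:rel}
m_4=m_3m_2^{-1}m_1 .
\end{equation}
The first three generate $\pi_1(C')$ freely, and we take $\mu=m_1$. In the notation of \cite{wang}, $m_j=m_{1,j}=m_{2,j-1}$. Cutting the longitude at the punctures gives a \emph{four-longitude decomposition}
\begin{equation}\label{eq:ell}
\lambda=\ell_1\ell_2\ell_3\ell_4,\qquad m_{j+1}=\ell_j^{-1}m_j\ell_j,\qquad \ell_i,\ell_{i+2}\in\pi_1(T_i).
\end{equation}

The \emph{gluing variety} $V\subset X(T_1)\times X(T_2)$ consists of the pairs of characters which agree on $\pi_1(C')$. The \emph{pseudo-gluing variety} $V'\supset V$ consists of those which agree on
\[
m_1,\quad m_2,\quad m_3,\quad m_1^{-1}m_2,\quad m_2m_3^{-1}.
\]
By \eqref{eq:ell}, on $V'$ all four meridians have the same trace on both sides.

\begin{definition}\label{def:adm}
Irreducible representations $\rho_i:\pi_1(T_i)\to SL_2(\R)$ form an \emph{admissible pair} if
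\[
\rho_1(m_1)=\rho_1(m_2)=I,\quad \rho_1(m_3)=\rho_1(m_4)=P_1,\qquad
\rho_2(m_2)=\rho_2(m_3)=I,\quad \rho_2(m_4)=\rho_2(m_1)=P_2,
\]
where $P_i\ne I$ has trace $2$. Let $\mathcal P_i$ be the fixed line of $P_i$, and let $\Gamma_i=\pi_1(T_i)/\langle\langle m_2\rangle\rangle$. Our hypotheses, for $i=1,2$, are:
\begin{itemize}
\item[(H1)] A cocycle of $\Gamma_i$ at $\rho_i$ along which $\tr(m_4)$ has zero derivative is a coboundary.
\item[(H2)] $\rho_i(\ell_i)$ does not preserve $\mathcal P_i$.
\end{itemize}
\end{definition}

Hypothesis (2) of \cite[Theorem 4.10]{wang} says that $X(\Gamma_i)$ is a smooth curve at $\rho_i$ with the meridian trace as a coordinate. Its tangent space is understood to be $H^1$, as in the proof given there, so this gives (H1). Hypothesis (4) there is (H2). In this section, as in \cite{wang}, $\ell_1$ and $\ell_2$ may be any elements of the tangle groups which satisfy (H2) and conjugate the meridians as in \eqref{eq:ell}.

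By (H2) we may conjugate each $\rho_i$ in $GL_2(\R)$ so that
\begin{equation}\label{eq:normal}
P_1=\mat1101,\qquad P_2=\mat10{-1}1,\qquad \rho_i(\ell_i)e_2\in\R e_1\quad(i=1,2).
\end{equation}
Put $H=\diag(1,-1)$, and write $\tr_i$ for traces on the $i$th side.

\subsection{Coordinates on each tangle}

\begin{lemma}\label{lem:coords}
There is a complex $3$-manifold $S_i\subset R(\pi_1T_i)$ through $\rho_i$, invariant under complex conjugation, which maps isomorphically onto a neighborhood of $\chi_i$. It has coordinates $\alpha_i,\beta_i,s_i$, where
\[
\alpha_i=\tr_i(m_4)-2,\qquad \beta_1=\tr_1(m_2m_3^{-1})-2,\qquad \beta_2=\tr_2(m_1^{-1}m_2)-2,\qquad s_i=\rho(m_2)_{11}-1 .
\]
On the $s_i$-axis, $\rho(m_2)=I+s_iH+O(s_i^2)$.
\end{lemma}

\begin{proof}
Let $u$ be a cocycle at $\rho_i$ and put $X=u(m_2)$. Let $X'$ be the value of $u$ at the other end of the same strand. Thus $X'=u(m_1)=\Ad_{\rho_1(\ell_1)}X$ if $i=1$, and $X'=u(m_3)=\Ad_{\rho_2(\ell_2)}^{-1}X$ if $i=2$. By \eqref{eq:rel}, the word $m_3m_2^{-1}m_1$ is conjugate to $m_3$ in $\pi_1(T_1)$ and to $m_1$ in $\pi_1(T_2)$. Differentiating the resulting equality of traces gives
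\[
\tr(X'P_i)=\tr(XP_i).
\]
(So hypothesis (3) of \cite{wang} always holds.) Since $P_i^{-1}=2I-P_i$, we also have $d\beta_i(u)=d\alpha_i(u)-\tr(XP_i)$.

Suppose $d\alpha_i(u)=d\beta_i(u)=0$. Then $\tr(XP_i)=\tr(X'P_i)=0$, which says that the traceless matrices $X$ and $X'$ preserve $\mathcal P_i$. By \eqref{eq:normal}, $X$ preserves both coordinate axes, so $X=ds_i(u)H$. If also $ds_i(u)=0$, then $u$ factors through $\Gamma_i$ and is a coboundary by (H1). Hence $(d\alpha_i,d\beta_i,ds_i)$ is injective on $H^1$, and $\dim Z^1\le6$.

A Wirtinger presentation of $\pi_1(T_i)$ has two more generators than relations, so $R(\pi_1T_i)$ has dimension at least $6$ at $\rho_i$. It is therefore smooth there, with tangent space $Z^1$ of dimension $6$. Take for $S_i$ a small transversal to the orbit of $\rho_i$, cut out by real affine equations.
\end{proof}

\subsection{Proof of Theorem \ref{thm:a}}\label{sec:proofa}

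\emph{Step 1: the node.} In $SL_2$ we have $\tr A-2=-\det(A-I)$. So if $\rho_i(g)=I$, the function $\tr_i(g)-2$ vanishes to second order at $\rho_i$. On $S_1\times S_2$, four of the equations of $V'$ read
\[
\alpha_1=\tr_2(m_3)-2,\quad \alpha_2=\tr_1(m_1)-2,\quad \beta_1=\tr_2(m_2m_3^{-1})-2,\quad \beta_2=\tr_1(m_1^{-1}m_2)-2,
\]
and each right side vanishes to second order. The implicit function theorem expresses the $\alpha_i,\beta_i$ as functions of $(s_1,s_2)$ which vanish to second order. The last equation, $\tr_1(m_2)=\tr_2(m_2)$, becomes
\[
s_1^2-s_2^2+(\text{terms of degree at least }3)=0 .
\]
This is an ordinary node with two smooth real branches $B_\pm$, on which $s_2=\pm s_1+O(s_1^2)$.

\medskip

\emph{Step 2: diagonalizing $m_2$.} On either branch the common meridian trace is $2+s_1^2+O(s_1^3)$. Write it as $2\cosh t$, where $t=s_1+O(s_1^2)$ is a real coordinate. The branch gives representations $\sigma_i=\sigma_i(t)\in S_i$ with
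\[
\sigma_i(m_2)=(\cosh t)I+(\sinh t)Y_i(t),\qquad Y_i(t)^2=I,\qquad Y_1(0)=H,\quad Y_2(0)=\pm H .
\]
The eigenlines of $Y_i(t)$ are analytic in $t$. Conjugate $\sigma_i$ by a real analytic family of matrices equal to $I$ at $t=0$, and on $B_-$ also conjugate $\sigma_2$ by $\smat0110$, to get
\[
\sigma_i(m_2)=\mat{e^t}00{e^{-t}},\qquad \sigma_i(m_1)=\mat{a}{b_i}{c_i}{d},\qquad \sigma_i(m_3)=\mat{a'}{b_i'}{c_i'}{d'} .
\]
The diagonal entries do not depend on $i$, because for $j=1,3$ they are determined by the traces of $m_j$ and $m_jm_2^{-1}$. Hence neither do the products $b_ic_i=ad-1$ and $b_i'c_i'=a'd'-1$.

The matrix $L=\sigma_1(\ell_1)$ conjugates $\sigma_1(m_2)$ to $\sigma_1(m_1)$, so $a=e^{-t}+L_{11}L_{22}(e^t-e^{-t})$. The same formula gives $a'$, with $L=\sigma_2(\ell_2)$. In both cases $L_{11}L_{22}=O(t)$, by \eqref{eq:normal}. Since $a+d=a'+d'=2\cosh t$, we obtain
\begin{equation}\label{eq:diag}
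a,a'=e^{-t}+O(t^2),\qquad b_ic_i=O(t^3),\qquad b_i'c_i'=O(t^3).
\end{equation}

\medskip

\emph{Step 3: sum and product.} Put $E_i=e^tb_i'c_i$ and $F_i=e^{-t}b_ic_i'$. The product $E_iF_i$ does not depend on $i$. Taking traces in \eqref{eq:rel} shows that the sum does not either:
\[
E_i+F_i=2\cosh t-e^{-t}aa'-e^tdd'=2\cosh t-2\cosh3t+O(t^3)=-8t^2+O(t^3).
\]
Therefore $\{E_1,F_1\}=\{E_2,F_2\}$. Since $b_1'(0)=1$, \eqref{eq:diag} gives $c_1'=O(t^3)$. So $F_1=O(t^3)$ and $E_1=-8t^2+O(t^3)$.

On $B_-$ we have $b_2(0)=-1$, so $c_2$ and $E_2$ are $O(t^3)$. Thus $(E_2,F_2)=(F_1,E_1)$, and
\[
\tr_1(m_1m_3)-\tr_2(m_1m_3)=(e^{-t}-e^t)(E_1-F_1)=16t^3+O(t^4).
\]
Hence, near $\xi$, the branch $B_-$ meets $V$ only at $\xi$.

On $B_+$ we have $c_2(0)=-1$, so $b_2$ and $F_2$ are $O(t^3)$. Thus $E_2=E_1$, that is, $b_1'c_1=b_2'c_2$. Also $c_1=-8t^2+O(t^3)$. Set
\begin{equation}\label{eq:theta}
\theta=\frac{c_1}{c_2}=\frac{b_2'}{b_1'}=8t^2+O(t^3),\qquad \Delta=\diag(1,\theta).
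\end{equation}
The equalities $b_1c_1=b_2c_2$ and $b_1'c_1'=b_2'c_2'$ now give $b_1=b_2/\theta$ and $c_1'=\theta c_2'$. So $\sigma_1=\Delta\sigma_2\Delta^{-1}$ on $m_1,m_2,m_3$. For small $t\ne0$, van Kampen's theorem gives a representation of $\pi_1(M)$,
\begin{equation}\label{eq:rho}
\rho_t=\sigma_1(t)\ \text{ on }\pi_1(T_1),\qquad \rho_t=\Delta\sigma_2(t)\Delta^{-1}\ \text{ on }\pi_1(T_2).
\end{equation}
It is real when $t$ is real. It is irreducible on $\pi_1(C')$, since $c_1b_1'\neq0$ and so neither eigenline of $m_2$ is invariant. In particular, the germ of $V$ at $\xi$ is $B_+$.

\medskip

\emph{Step 4: the ideal point.} Let $Z$ be the component of $V$ through $\xi$, and let $\mathcal C$ be the Zariski closure of the characters of the $\rho_t$. Both are irreducible, and restriction maps $\mathcal C$ dominantly to the curve $Z$. Since $\rho_t$ is irreducible on $\pi_1(C')$, Schur's lemma shows that its character is the only one with the same two restrictions. So $\mathcal C$ is a curve birational to $Z$. The smooth point $\xi\in Z$ gives a point $x$ of the smooth model of $\mathcal C$, with local coordinate $t$ and limiting characters $\chi_1,\chi_2$. The curve, the point and the coordinate are real, since $\rho_{\bar t}=\overline{\rho_t}$. The point is ideal because
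\[
\tr\rho_t(\ell_1\ell_2)=\theta^{-1}\sigma_1(\ell_1)_{21}\,\sigma_2(\ell_2)_{12}+O(1),
\]
and both matrix entries are nonzero at $t=0$ by \eqref{eq:normal}.

Next we show that $C$ is essential. After conjugation by $\diag(t,1)$, the matrices $\rho_t(m_j)$ for $j=1,2,3$ become $I+tX_j+O(t^2)$, where
\[
X_1=\mat{-1}0{-8}1,\qquad X_2=\mat100{-1},\qquad X_3=\mat{-1}101 .
\]
These are linearly independent, so a loop in $C'$ which is trivial in $\pi_1(M)$ is null-homologous in $C'$. A null-homologous simple closed curve in a planar surface bounds a disk, so $C'$ is incompressible. In a knot exterior, a connected incompressible surface with boundary is essential or an annulus \cite[Lemma 1.10]{hatcher}. So $C'$ is essential.

Detection follows by the usual argument (compare \cite{tillmann} and \cite[Lemma 7]{pp}). View \eqref{eq:rho} as a representation over $\C((t))$. The two tangle groups fix the classes of the lattices $\C[[t]]^2$ and $\Delta\C[[t]]^2$, which are at distance $2$. Map the universal cover of $M$ equivariantly to the tree, sending lifts of a collar of $C'$ onto translates of this segment and the remaining pieces to translates of its endpoints. The preimage of the edge midpoints projects to two parallel copies of $C'$. \qed

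\section{Translation numbers along the real arc}\label{sec:trans}

\subsection{The contribution of a tangle}

Fix any four-longitude decomposition \eqref{eq:ell}. Its pieces $\ell_1,\ell_2$ differ from the elements used in Section \ref{sec:ideal} by elements commuting with $m_2$. These are diagonal under $\sigma_i(t)$ for $t\ne0$, hence also for $t=0$. So \eqref{eq:normal} and (H2) hold for the present $\ell_1,\ell_2$.

Call $\rho_i$ \emph{clockwise} if $P_i$ is conjugate in $SL_2(\R)$ to $\smat1101$. Equivalently, $\tilde P_i(\phi)\le\phi$ for all $\phi$. Both representations in \eqref{eq:normal} are clockwise.

\begin{definition}\label{def:eta}
Take $\rho_i$ clockwise, and let $\phi\in\R$ lie over $\mathcal P_i$. For $j\in\{i,i+2\}$ put $\delta_j=\tilde\rho_i(\ell_j)(\phi)-\phi$. Define
\[
\eta_i=\lfloor\delta_i\rfloor+\tfrac12+\delta_{i+2}.
\]
\end{definition}

Since $\rho_i(\ell_{i+2})$ commutes with $P_i$, the number $\delta_{i+2}$ is the integer $\trans\tilde\rho_i(\ell_{i+2})$. By (H2), $\delta_i$ is not an integer. Neither $\lfloor\delta_i\rfloor$ nor $\delta_{i+2}$ changes under orientation-preserving conjugation, so $\eta_i$ does not depend on the clockwise representative.

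\subsection{Proof of Theorem \ref{thm:b}}

Let $t\ne0$ be small and real, with sign $\varsigma$. We choose an $e^t$-eigenvector $w_j$ of each $\rho_t(m_j)$. Take $w_2=e_1$ and $w_1=\sigma_1(\ell_1)e_1$. By (H2), $w_1$ tends to a vector $(u,v)$ with $v\ne0$. For $j=3,4$, the matrix $A=\sigma_1(m_j)$ has the eigenvector $w_j=(1,(e^t-A_{11})/A_{12})$, and $A_{12}=1+O(t)$. The entry $A_{11}$ is $a'=1-t+O(t^2)$ for $j=3$, and $e^{-t}aa'+E_1=1-3t+O(t^2)$ for $j=4$.

Choose $\phi_j\in\R$ over the line of $w_j$, with $\phi_1\in(0,1)$, $\phi_2=0$, and $\phi_3,\phi_4$ near $0$. Since $\theta>0$, the map $\Delta$ has a lift $\tilde\Delta$ fixing every point of $\frac12\Z$. Put $\psi_j=\tilde\Delta^{-1}(\phi_j)$. By \eqref{eq:theta}, the leading terms as $t\to0$ are as follows, for some $\phi_*\in(0,1)$.
\[
\begin{array}{c|cc|cc}
j& w_j&\Delta^{-1}w_j&\lim\phi_j&\lim\psi_j\\ \hline
1&(u,v)&(u,\ v/(8t^2))&\phi_*&1/2\\
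2&(1,0)&(1,0)&0&0\\
3&(1,2t)&(1,\ 1/(4t))&0&\varsigma/2\\
4&(1,4t)&(1,\ 1/(2t))&0&\varsigma/2
\end{array}
\]
By \eqref{eq:ell}, there are real numbers $\kappa_j$ and integers $N_j$ with
\[
\rho_t(\ell_j)w_{j+1}=\kappa_jw_j,\qquad \tilde\rho_t(\ell_j)(\phi_{j+1})=\phi_j+N_j .
\]
Going once around the knot gives $\kappa=\kappa_1\kappa_2\kappa_3\kappa_4$ and $\trans\tilde\rho_t(\lambda)=N_1+N_2+N_3+N_4$.

For odd $j$ these are equations for $\sigma_1$ and $\tilde\sigma_1$. For even $j$ they are equations for $\sigma_2$ and $\tilde\sigma_2$, once $w$ is replaced by $\Delta^{-1}w$ and $\phi$ by $\psi$. As $t\to0$, the representations $\sigma_i$ and their lifts converge to $\rho_i$ and $\tilde\rho_i$. Comparing lengths in the table gives $|\kappa_1|\asymp|\kappa_3|\asymp1$ and $|\kappa_2|\asymp|\kappa_4|\asymp|t|^{-1}$. Hence $|\kappa|\asymp t^{-2}$. Comparing angles, and recalling that $0$ lies over $\mathcal P_1$ and $\pm\frac12$ over $\mathcal P_2$, gives
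\[
\delta_1=\phi_*+N_1,\qquad \tfrac\varsigma2+\delta_2=N_2,\qquad \delta_3=N_3,\qquad \tfrac12+\delta_4=\tfrac\varsigma2+N_4 .
\]
In particular $N_1=\lfloor\delta_1\rfloor$ and $\delta_2=\lfloor\delta_2\rfloor+\frac12$. On adding, $\varsigma$ cancels and we get $\sum N_j=\eta_1+\eta_2$.

On the expanding eigenline of the meridian, $\tilde\rho_t$ gives the point $(|t|,\varsigma\log|\kappa(t)|)$ of $H_{0,\eta_1+\eta_2}(M)$. It tends to $(0,\pm\infty)$ as $t\to0^\pm$, and the slope $r(t)=-\log|\kappa(t)|/t$ tends to $\mp\infty$.

Finally suppose $\eta_1+\eta_2=0$, so that $\tilde\rho_t(\mu)$ and $\tilde\rho_t(\lambda)$ both fix $\phi_1$. Every rational $p/q$ of large absolute value equals some $r(t)$. For this $t$, the matrix $\rho_t(\mu^p\lambda^q)$ is diagonalizable with real eigenvalues of absolute value one, so it is $\pm I$. Its lift fixes $\phi_1$ and is therefore trivial. So $\tilde\rho_t$ induces a nontrivial homomorphism $\pi_1(M(p/q))\to\widetilde G$. After excluding at most three reducible fillings, \cite{brw} shows that $\pi_1(M(p/q))$ is left-orderable. \qed

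\subsection{Parabolic normal form}

The hypotheses of \cite[Theorem 2]{wang} concern limits, along a half-arc, of $SL_2(\R)$-conjugates of the two restrictions of $\rho_t$. A decomposition is in \emph{positive parabolic normal form} if the four limiting images of the $\ell_j$ are noncentral parabolics, that of $\ell_i$ does not fix $\mathcal P_i$, and those of $\ell_1$ and $\ell_2$ turn the circle in opposite directions. \emph{Height cancellation} means that the numbers $h_j=\lim\trans\tilde\rho_t(\ell_j)$ sum to zero.

Since $\theta>0$, the representations in \eqref{eq:normal} are such limits on both half-arcs. By irreducibility, any other choice differs by $SL_2(\R)$-conjugations and possibly one reversal of orientation on both sides. Neither condition is affected by this.

\begin{corollary}\label{cor:wang}
For a decomposition in positive parabolic normal form, $\eta_1+\eta_2=h_1+h_2+h_3+h_4$.
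\end{corollary}

\begin{proof}
We have $\delta_{i+2}=h_{i+2}$. The map $\tilde\rho_i(\ell_i)-h_i$ is a lift of a parabolic and has fixed points. It moves a point over $\mathcal P_i$ by an amount in $(0,1)$ or in $(-1,0)$, according to its direction. So $\lfloor\delta_i\rfloor+\frac12=h_i\pm\frac12$, with opposite signs for $i=1$ and $i=2$.
\end{proof}

\section{Tangles from torus and twist knots}\label{sec:tangles}

At a crossing of sign $\varepsilon$ with over-arc $y$, our Wirtinger relation is $g'=y^\varepsilon gy^{-\varepsilon}$, and the piece of the longitude passing underneath acquires the letter $y^{-\varepsilon}$.

Let $J$ be the $(2,2n+1)$ torus knot or the twist knot with $2n+1$ crossings, in its standard alternating diagram. All its crossings have the same sign $s=\pm1$. Consider the two arcs at one end of the twist region. Cut the first open to form the knotted strand of a tangle. Hook an unknotted strand around the second by a clasp with two crossings of sign $\varepsilon$.

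These are the tangles of \cite[Section 6]{wang}. The \emph{torus-trivial} tangle has $(s,\varepsilon)=(+1,-1)$ and the \emph{twist-trivial} tangle has $(s,\varepsilon)=(+1,+1)$. A \emph{flip} changes $\varepsilon$, and a \emph{mirror} changes both signs.

Suppose $T_i$ is such a tangle, with the unknotted strand as the one to be killed. Killing its meridian erases it from the diagram, so $\Gamma_i$ is the group $\Gamma$ of $J$. In $\Gamma$, the piece $\ell_{i+2}$ becomes a longitude of $J$ with some framing, and $\ell_i$ becomes $y_0^{-\varepsilon}$, where $y_0$ is the meridian of the hooked arc. The relations in the twist region express every arc in terms of $y_0$ and $m_4$, so these two generate $\Gamma$.

\subsection{Real parabolic representations}

The next lemma is a case of Riley's theory \cite{riley}; for twist knots see Hoste-Shanahan \cite{hs}, whose substitution we use.

\begin{lemma}\label{lem:riley}
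The group $\Gamma$ has exactly $n$ characters of irreducible $SL_2(\R)$ representations with meridian trace $2$ if $J$ is a torus knot, and exactly one if $J$ is a twist knot. All of them satisfy \textup{(H1)}.
\end{lemma}

\begin{proof}
We use the standard presentation $\Gamma=\langle a,b\mid w^na=bw^n\rangle$, in which $a$ and $b$ are meridians. Here $w=ab$ for the torus knot and $w=ba^{-1}b^{-1}a$ for the twist knot \cite{riley,hs}. Let $a\mapsto A$, $b\mapsto B$ be a representation with $\tr A=\tr B=2$, either irreducible over $\R$, or a first-order deformation of such a representation over $\C[\epsilon]/(\epsilon^2)$. Then $(A-I)^2=(B-I)^2=0$. For a generic vector $v$, the vectors $e_2=(B-I)v$ and $e_1=(A-I)e_2$ form a basis, in which
\[
A=\mat1101,\qquad B=\mat10z1,\qquad z=\tr(AB)-2 .
\]
The image $W$ of $w$ is $\smat{1+z}1z1$ or $\smat{1+z}z{z^2}{1-z+z^2}$, with trace $q=z+2$ or $q=z^2+2$. Define $U_0=0$, $U_1=1$ and $U_{k+1}=qU_k-U_{k-1}$, so that $W^n=U_nW-U_{n-1}I$. Since $W_{21}=zW_{12}$, the relation $W^nA=BW^n$ is equivalent to the vanishing of
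\[
\Lambda(z)=(W^n)_{11}=(1+z)U_n-U_{n-1}.
\]
As $\Lambda(0)=1$, the characters in question correspond to the real roots of $\Lambda$. At a simple root, a deformation with constant meridian trace has constant $z$ and is therefore trivial. This is (H1).

For the torus knot, put $z+2=2\cos\vartheta$. Then $\Lambda=\cos((2n+1)\vartheta/2)/\cos(\vartheta/2)$. This polynomial of degree $n$ has the $n$ distinct real roots given by
\begin{equation}\label{eq:roots}
\vartheta=\frac{(2j+1)\pi}{2n+1},\qquad 0\le j<n .
\end{equation}
For the twist knot, put $z=-2\sinh\tau$. Then $q=2\cosh2\tau$ and $U_k=\sinh(2k\tau)/\sinh2\tau$, which gives
\[
\frac{\Lambda\cosh\tau}{\cosh((2n-1)\tau)}=1-\sinh\tau-\cosh\tau\,\tanh((2n-1)\tau).
\]
The right side has negative derivative and takes every real value. So there is exactly one real root, and it is simple.
\end{proof}

Index the torus characters by $j$ as in \eqref{eq:roots}, and give the twist character the index $j=0$.

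\subsection{The contribution of the tangle}

\begin{prop}\label{prop:eta}
The character of index $j$ satisfies \textup{(H2)}, and
\[
\lfloor\delta_i\rfloor+\tfrac12=\tfrac\varepsilon2,\qquad \delta_{i+2}=s(2j+1).
\]
\end{prop}

\begin{proof}
Take a clockwise representative $\rho$. All meridians $y$ of $J$ are conjugate, so each $\tilde\rho(y)$ moves every point to the left by less than $1$, or fixes it. Since $y_0$ and $m_4$ generate $\Gamma$ and $\rho$ is irreducible, $\rho(y_0)$ does not fix $\mathcal P_i$. This is (H2). It also shows that $\varepsilon\delta_i\in(0,1)$, which is the first formula.

Up to a power of $m_4$, the image of $\ell_{i+2}$ is the product of the letters $y^{-s}$ over the crossings of $J$. Each factor moves every point weakly in the direction $s$. So $s\delta_{i+2}\ge0$, with equality only if every factor fixes $\mathcal P_i$. Every arc of an alternating diagram is an over-arc, so equality would make $\rho$ reducible. Thus $s\delta_{i+2}$ is a positive integer.

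It remains to find $|\delta_{i+2}|$, the absolute translation number of the longitude of $J$. A twist knot has genus one, so its longitude is a commutator and $|\delta_{i+2}|=1$. For the torus knot, the longitude is a power of the meridian times the central element $(ab)^{\pm(2n+1)}$. Hence $|\delta_{i+2}|=(2n+1)|\trans(\tilde A\tilde B)|$. For $-4<z<0$, the matrix $AB$ is conjugate in $SL_2(\R)$ to the rotation through $-\vartheta$. At $z=0$ the lift $\tilde A\tilde B$ has a fixed point. By continuity $\trans(\tilde A\tilde B)=-\vartheta/\pi$, and \eqref{eq:roots} gives $|\delta_{i+2}|=2j+1$. (These torus knot values also appear in \cite{dr}.)
\end{proof}

\section{Three families with large orderable slopes}\label{sec:families}

Glue the diagrams of two tangles from Section \ref{sec:tangles} so that the knot runs in turn through the unknotted strands of $T_1$ and $T_2$ and then through their knotted strands. The Wirtinger generators at the four endpoints are the $m_j$ of \eqref{eq:rel}. The \emph{$(n,m)$ family knots} of \cite[Section 7]{wang} are the gluings with
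\[
s_1=+1,\qquad s_2=-1,\qquad \varepsilon_1+\varepsilon_2=0,
\]
where $J_1$ has $2n+1$ crossings and $J_2$ has $2m+1$. The names torus-torus, twist-torus and twist-twist record the types of $J_1$ and $J_2$. The base and flipped-pair classes are the two choices of $\varepsilon_1$.

\begin{proof}[Proof of Theorem \ref{thm:c}]
An admissible pair of characters consists of one character from Lemma \ref{lem:riley} for each of $J_1$ and $J_2$. This gives the counts $nm$, $m$ and $1$. Hypotheses (H1) and (H2) hold by Lemma \ref{lem:riley} and Proposition \ref{prop:eta}. The ideal points are distinct because their limiting characters are. This proves (1), and (2) follows from Theorems \ref{thm:a} and \ref{thm:b}.

For the pair with indices $(j,k)$, Theorem \ref{thm:b} and Proposition \ref{prop:eta} give
\[
\trans\tilde\rho_t(\lambda)=\frac{\varepsilon_1+\varepsilon_2}2+(2j+1)-(2k+1)=2(j-k).
\]
This vanishes for exactly $\min(n,m)$, $1$ and $1$ pairs in the three families. Each count is positive, so Theorem \ref{thm:b} gives the left-orderable fillings.

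It remains to compare with the hypotheses of \cite[Theorem 2]{wang}. The matrices $\rho_1(\ell_1)$ and $\rho_2(\ell_2)$ are parabolics which turn in opposite directions, since $\varepsilon_1=-\varepsilon_2$. Replacing $(\ell_3,\ell_4)$ by $(m_3^N\ell_3,m_4^{-N}\ell_4)$ preserves \eqref{eq:ell}, and for large $N$ it makes the images of both pieces noncentral parabolics. So a decomposition in positive parabolic normal form exists. By Corollary \ref{cor:wang}, any such decomposition satisfies height cancellation exactly when $j=k$.
\end{proof}

\section{Other gluings}

Theorem \ref{thm:b} needs no sign condition, so it also covers gluings outside the three families. The four variants of the torus-trivial tangle with $n=1$ have $\eta=\pm\frac12,\pm\frac32$. Gluing the standard one, with $\eta=\frac12$, to each of them gives absolute translation numbers $0,1,1,2$. These are the values which \cite[Section 3]{wang} reports from computer calculations.

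The theorem also shows that the two half-arcs always have the same translation number. For the Conway knot, \cite[Section 8]{wang} reports two vertical ends of which only one lies in $H_{0,0}$. They cannot be the two halves of an arc from Theorem \ref{thm:a}, so a different kind of limiting pair would be needed to account for them together.

\end{document}
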